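\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sO}{\mathscr{O}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Unbounded divisors computing minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Mather form of Nakamura's boundedness fails, for values arbitrarily close to one, once a terminal germ of bounded index and embedding dimension is allowed to vary.
\end{abstract}

\maketitle

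\section{Introduction}
Since Landi \cite{La} proved the lower semi-continuity of minimal log discrepancies, the ascending chain condition (ACC) is the remaining input in Shokurov's approach \cite{Sh} to the termination of flips. Kawakita \cite{Kf} established the ACC on a fixed threefold, and Chen and Lin \cite{CL} treated bounded families of threefolds. Kawakita's proof goes through Nakamura's boundedness \cite{K21}, \cite{MN}, which asks for a divisor $E$ that computes the minimal log discrepancy and has bounded log discrepancy $a_E(X)$.

On a fixed log terminal germ, a bound of $a_E(X)$ is the same as a bound of the Mather log discrepancy $\hat a_E(X)$. When the germ varies, the latter is the stronger one, and it is the natural hypothesis under which to follow a divisor to a limit of the germs. This paper does not prove a new case of the ACC, and in that respect it falls short of the main problem. Its result is a modest negative one: the ACC cannot be reached in general by bounding the Mather log discrepancy.

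Below, $\fm_m$ denotes the maximal ideal of the germ $x_m\in X_m$.

\begin{theorem}\label{thm:main}
Fix an integer $d\ge3$ and a real number $a$ with $1<a\le d/2$. Then there exists a sequence of isolated terminal singularities $x_m\in X_m$ of dimension $d$, of index at most two and of bounded embedding dimension, with the following properties.
\begin{enumerate}
\item
$\mld_{x_m}(X_m,\fm_m^{d/2-a})=a$, and exactly one divisor $E_m$ computes it.
\item
$a_{E_m}(X_m)=d/2$ whilst $\hat a_{E_m}(X_m)\ge m$.
\item
At least $(m-1)/d$ successive blow-ups along the centres of $E_m$ are needed to extract $E_m$.
\item
The divisors $E_m$ are not birationally bounded.
\end{enumerate}
If $d$ is even, then $X_m$ is Gorenstein.
\end{theorem}

The divisors of bounded Mather log discrepancy may even miss the minimal log discrepancy by almost the whole dimension.

\begin{theorem}\label{thm:gap}
Fix an integer $d\ge9$. Then there exists a sequence of isolated terminal singularities $x_m\in X_m$ of dimension $d$, of bounded index and of bounded embedding dimension, such that $\mld_{x_m}X_m\le2\sqrt d$ and such that every divisor $E$ with centre $x_m$ and $\hat a_E(X_m)<m$ has $a_E(X_m)>d-2\sqrt d$.
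\end{theorem}

The construction has two close predecessors. For $d=3$, the germs in Theorem~\ref{thm:main} are terminal singularities of type c$Ax/2$, whose divisors of minimal discrepancy were determined by Hayakawa \cite{Ha}. The case $d=3$ and $a=3/2$ is therefore not new. Nakamura and Shibata \cite{NS} used hyperquotient singularities with a log canonical degeneration to disprove the precise inversion of adjunction and the semi-continuity in families, and the mechanism below is the one behind their examples. What is added here is an elementary determination of the computing divisor in every dimension, and the consequences stated above. The examples contradict neither the ACC nor the uniform boundedness of $a_E(X)$ studied by Han, Liu and Luo \cite{HLL}. They leave the case $a\le1$ open.

The germ is the quotient of a hypersurface $y_0^r+\cdots+y_{r-1}^r+g(u)=0$ by a cyclic group of prime order $r$ which acts on the $y_i$ by distinct characters. Along a divisor on which the cover ramifies, the $y_i$ have distinct orders, so their $r$-th powers cannot cancel each other. All of them must then vanish at least to the order of $g$, which can be made as large as we like. On the other hand, the log discrepancy depends only on the differences of the orders of the $y_i$. We recall a formula for log discrepancies in Section~\ref{sct:prelim}, carry out this computation in Section~\ref{sct:constr} and deduce the theorems in Section~\ref{sct:unbdd}.

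\section{Preliminaries}\label{sct:prelim}
The ground field $k$ is algebraically closed and of characteristic zero. Let $x\in X$ be the germ at a closed point of a normal $\bQ$-Gorenstein variety of dimension $d$, with maximal ideal $\fm$. For a divisor $E$ over $X$ and a real number $t\ge0$, we write $a_E(X)$ for the log discrepancy and set $a_E(X,\fm^t)=a_E(X)-t\ord_E\fm$. The infimum of $a_E(X,\fm^t)$ over the divisors with centre $x$ is $\mld_x(X,\fm^t)$, and a divisor which attains it is said to \textit{compute} it.

For a non-zero rational $d$-form $\eta$ on $X$, set $\lambda(\eta)=1+\ord_E\eta$. Let $V\to X$ be a finite cover and let $w$ be an extension of $\ord_E$ to $k(V)$. Then $w=e^{-1}\ord_{E'}$ for a divisor $E'$ over $V$ with ramification index $e$. By the ramification formula, $\lambda$ extends to the rational $d$-forms on $V$ as
\[
\lambda(\eta)=e^{-1}(1+\ord_{E'}\eta).
\]
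It satisfies $\lambda(f\eta)=w(f)+\lambda(\eta)$, and we set $\lambda(0)=\infty$. If $V\to X$ is \'etale in codimension one and $\omega$ generates $\sO_V(K_V)$, then $a_E(X)=\lambda(\omega)$.

We say that $w$ is \textit{monomial} in $h_1,\ldots,h_d\in k(V)^\times$ if for every non-zero polynomial $P$, the value $w(P(h_1,\ldots,h_d))$ is the least of the values of its terms. The following lemma is standard.

\begin{lemma}\label{lem:log}
The form $\eta=dh_1/h_1\wedge\cdots\wedge dh_d/h_d$ satisfies $\lambda(\eta)\ge0$. The equality holds if and only if $w$ is monomial in $h_1,\ldots,h_d$.
\end{lemma}

\begin{proof}
Let $L$ be the module of $1$-forms with logarithmic poles at the generic point of $E'$. It is free of rank $d$ and contains $dh/h$ for every non-zero $h$. This gives the inequality, and the equality means that the $dh_i/h_i$ form a basis of $L$.

Suppose that they form a basis but that $w$ is not monomial. Then some non-zero polynomial $P$, homogeneous of degree $\delta$ for the weights $w(h_i)$, satisfies $w(P(h))>\delta$. Choose one of the least ordinary degree. It is not constant. The coefficients of
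\[
dP(h)=\sum_ih_i\frac{\partial P}{\partial h_i}(h)\frac{dh_i}{h_i}
\]
have values at least $w(P(h))>\delta$. Hence any non-zero $\partial P/\partial h_i$ has the same property as $P$, against the choice of $P$.

Conversely, if $w$ is monomial, then it restricts to a multiple of a toric divisor over the torus with coordinates $h_1,\ldots,h_d$. The form $\eta$ has a simple pole along this divisor, and $\lambda(\eta)=0$ by the ramification formula.
\end{proof}

The \textit{Mather log discrepancy} \cite{dFEI} of $E$ is
\[
\hat a_E(X)=\min\{\lambda(df_1\wedge\cdots\wedge df_d)\mid f_1,\ldots,f_d\in\sO_{X,\xi}\},
\]
where $\xi$ is the generic point of the centre of $E$. The definition makes sense on any variety.

Suppose that $X$ is log terminal of index $s$. Write the image of $(\Omega_X^d)^{\otimes s}$ in $\sO_X(sK_X)$ as $\fn\sO_X(sK_X)$, and take $c>0$ such that $(X,\fn^{c/s})$ is log canonical. Then
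\[
a_E(X)\le\hat a_E(X)=a_E(X)+s^{-1}\ord_E\fn\le(1+c^{-1})a_E(X).
\]
This is the equivalence on a fixed germ mentioned in the introduction.

\begin{lemma}\label{lem:blowup}
Let $E$ be a divisor with centre $x$. Let $X^{(l)}\to\cdots\to X^{(0)}=X$ be the sequence of blow-ups along the successive centres of $E$. Suppose that it extracts $E$, that is, the local ring of $X^{(l)}$ at the centre of $E$ is the valuation ring of $E$. Then $\hat a_E(X)\le1+ld\ord_E\fm$.
\end{lemma}

\begin{proof}
Let $(R_j,\fn_j)$ be the local ring of $X^{(j)}$ at the centre of $E$. Let $M_j$ be the module spanned by $dR_j$ in $\Omega_{k(X)}$ over the valuation ring of $E$. Take $h\in\fn_j$ of the least order along $E$. Then $R_{j+1}$ is a localisation of $R_j[h^{-1}\fn_j]$, and the formula $d(f/h)=h^{-1}(df-(f/h)dh)$ shows that $M_{j+1}\subset h^{-1}M_j$. Since $\fm\subset\fn_j$, it follows that
\[
\hat a_E(X^{(j)})\le\hat a_E(X^{(j+1)})+d\ord_E\fm.
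\]
Sum these inequalities and use $\hat a_E(X^{(l)})=1$.
\end{proof}

\section{Construction of the singularities}\label{sct:constr}
Fix a prime number $r$ and an integer $n\ge2$ with $n>r/2$, and set $d=n+r-1$. For a positive integer $m$, let $V$ be the hypersurface in $\bA^{d+1}$ defined by
\[
y_0^r+\cdots+y_{r-1}^r+g=0,\qquad g=u_1^{r^2m}+\cdots+u_n^{r^2m}.
\]
It is singular only at the origin and hence is normal. Let $\bZ_r$ act with weight $i$ on $y_i$ and with weight one on every $u_j$. The fixed locus in $\bA^{d+1}$ is the $y_0$-axis, which meets $V$ only at the origin. We define $x\in X$ to be the germ of $V/\bZ_r$ at the image of the origin.

The singularity $x\in X$ is isolated, and $V\to X$ is \'etale outside $x$. The maximal ideal $\fm$ is generated by invariant monomials of degree at most $r$, so the embedding dimension is bounded independently of $m$. For every $i$, the generator $\omega$ of $\sO_V(K_V)$ is expressed up to a non-zero constant as
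\[
\omega=y_i^{1-r}\bigwedge_{l\neq i}dy_l\wedge du_1\wedge\cdots\wedge du_n.
\]
It has weight $r(r-1)/2+n$ modulo $r$. Thus $X$ is Gorenstein if $r$ divides this number, and it is of index $r$ otherwise.

Let $E$ be a divisor over $X$ with centre $x$ and let $w$ extend $\ord_E$ to $k(V)$. Since $u_1^r$, $u_j/u_1$ and $y_l/u_1^l$ are invariant, one has $w(u_1)\in r^{-1}\bZ$ and
\begin{equation}\label{eqn:cong}
w(u_j)\equiv w(u_1),\qquad w(y_l)\equiv lw(u_1)\pmod\bZ.
\end{equation}

\begin{definition}
We say that $E$ is \textit{twisted} if $w(u_1)\notin\bZ$, and \textit{untwisted} otherwise.
\end{definition}

Set $\mu=\min_jw(u_j)$ and $\nu=\min_lw(y_l)$, and take $i$ such that $w(y_i)=\nu$. The expression of $\omega$ yields
\begin{equation}\label{eqn:disc}
a_E(X)=\sum_{l=0}^{r-1}(w(y_l)-\nu)+\sum_{j=1}^nw(u_j)+\lambda(\eta_i),
\end{equation}
where $\eta_i$ is the wedge product of the $dy_l/y_l$ for $l\neq i$ and all the $du_j/u_j$. By Lemma~\ref{lem:log}, $\lambda(\eta_i)\ge0$.

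We fix a real number $t\ge0$ such that
\[
\beta=\frac nr-t>\frac12.
\]
The value $t=0$ is allowed because $n>r/2$.

\begin{lemma}\label{lem:lower}
Let $E$ be a divisor over $X$ with centre $x$.
\begin{enumerate}
\item\label{itm:untw}
If $E$ is untwisted, then $a_E(X,\fm^t)\ge r\beta$.
\item\label{itm:tw}
If $E$ is twisted, then $a_E(X,\fm^t)\ge(r-1)/2+\beta$, $w(g)=r\nu$ and $\hat a_E(X)\ge(r-1)m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $u_j^r\in\fm$ for all $j$, one has $\ord_E\fm\le r\mu$. Hence (\ref{eqn:disc}) gives
\begin{equation}\label{eqn:lower}
a_E(X,\fm^t)\ge\sum_l(w(y_l)-\nu)+\sum_j(w(u_j)-\mu)+r\beta\mu+\lambda(\eta_i),
\end{equation}
in which every term is non-negative. If $E$ is untwisted, then $\mu\ge1$ and the first assertion follows.

Suppose that $E$ is twisted. As $r$ is prime, it follows from (\ref{eqn:cong}) that the $r$ numbers $w(y_l)-\nu$ represent all the classes in $r^{-1}\bZ/\bZ$. Their sum is therefore at least $(r-1)/2$. Together with $\mu\ge1/r$, this gives the estimate of $a_E(X,\fm^t)$.

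The values $w(y_l^r)$ are distinct, so the equation of $V$ shows that $w(g)=r\nu$. On the other hand, $w(g)\ge r^2m\mu\ge rm$. Thus $w(y_l)\ge m$ for all $l$. For $f_1,\ldots,f_d\in\sO_X$, the form $df_1\wedge\cdots\wedge df_d$ is an $\sO_V$-linear combination of the wedge products of the differentials of $d$ out of the $d+1$ coordinates. Each of these products involves at least $r-1$ of the $y_l$, and so it has $\lambda\ge(r-1)m$ by Lemma~\ref{lem:log}. Hence $\hat a_E(X)\ge(r-1)m$.
\end{proof}

Let $W$ denote the cyclic cover of $\bP^{n-1}$ of degree $r$ branched along the smooth hypersurface $g=0$.

\begin{proposition}\label{prp:mld}
One has $\mld_x(X,\fm^t)=(r-1)/2+\beta$. It is computed by exactly one divisor $E$. This divisor is twisted and birational to $W\times\bP^{r-1}$, and it satisfies $\ord_E\fm=1$ and $a_E(X)=(r-1)/2+n/r$.
\end{proposition}

\begin{proof}
Let $K=k(y_1,\ldots,y_{r-1},u_1,\ldots,u_n)$ and let $K_0$ be its invariant subfield, so that $k(V)=K(y_0)$ and $k(X)=K_0(y_0)$. Take the monomial valuation $w_0$ on $K$ with
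\[
w_0(y_l)=m+\frac lr,\qquad w_0(u_j)=\frac1r.
\]
A semi-invariant polynomial of weight $b$ has value congruent to $b/r$ modulo $\bZ$, and $w_0(u_1^r)=1$. Hence $w_0$ has value group $\bZ$ on $K_0$. On both $K$ and $K_0$, the residue field $\kappa$ is the purely transcendental extension of $k$ generated by the residues of $u_j/u_1$ for $2\le j\le n$ and of $y_l/u_1^{rm+l}$ for $1\le l<r$.

The invariant function $z=y_0/u_1^{rm}$ generates $k(X)$ over $K_0$. Its power $z^r$ belongs to $K_0$ and is a unit with residue $-g(1,u_2/u_1,\ldots,u_n/u_1)$. This residue is a non-constant square-free polynomial, so it is not an $r$-th power in $\kappa$. Consequently $w_0|_{K_0}$ has a unique extension to $k(X)$, the extension is unramified, and its residue field is obtained from $\kappa$ by adjoining an $r$-th root of that polynomial. The extension is thus $\ord_E$ for a divisor $E$ birational to $W\times\bP^{r-1}$.

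Every extension $w$ of $w_0$ to $k(V)$ restricts to $\ord_E$ and has $w(y_0)=m$. Hence $E$ has centre $x$, it is twisted, and $\ord_E\fm=\ord_Eu_1^r=1$. By Lemma~\ref{lem:log}, $\lambda(\eta_0)=0$. The formula (\ref{eqn:disc}) now gives $a_E(X)=(r-1)/2+n/r$ and $a_E(X,\fm^t)=(r-1)/2+\beta$.

The assumption $\beta>1/2$ is equivalent to $r\beta>(r-1)/2+\beta$. It follows from Lemma~\ref{lem:lower} that $E$ computes $\mld_x(X,\fm^t)$ and that every divisor $F$ which computes it is twisted. It remains to identify such $F$ with $E$.

Let $w$ now denote an extension of $\ord_F$. Every term in (\ref{eqn:lower}) must attain its lower bound. Thus $w(u_j)=1/r$ for all $j$, the numbers $w(y_l)-\nu$ lie in $[0,1)$, and $\lambda(\eta_i)=0$. By Lemma~\ref{lem:log}, $w$ is monomial in the coordinates other than $y_i$. In particular $w(g)=rm$, and $\nu=m$ by Lemma~\ref{lem:lower}(\ref{itm:tw}). The congruence (\ref{eqn:cong}) then forces $i=0$ and $w(y_l)=m+l/r$. Hence $w|_K=w_0$, and $F=E$ by the uniqueness of the extension to $k(X)$.
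\end{proof}

Applied with $t=0$, the proposition gives $\mld_xX=(r-1)/2+n/r>r/2\ge1$. As $X$ is smooth outside $x$, it is terminal.

\section{Failure of boundedness}\label{sct:unbdd}
We write $x_m\in X_m$, $W_m$ and $E_m$ for the objects constructed in Section~\ref{sct:constr} from the integer $m$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Take $r=2$, $n=d-1$ and $t=d/2-a$. Then $\beta=a-1/2>1/2$. The form $\omega$ has weight $d$ modulo two, so $X_m$ is Gorenstein when $d$ is even.

The first two assertions follow from Proposition~\ref{prp:mld} and Lemma~\ref{lem:lower}(\ref{itm:tw}). The third follows from Lemma~\ref{lem:blowup} since $\ord_{E_m}\fm_m=1$. The divisor $E_m$ is birational to $W_m\times\bP^1$, where $W_m$ is a double cover of $\bP^{d-2}$ branched along a smooth hypersurface of degree $4m$. Hence any smooth projective model $\bar E_m$ of $E_m$ satisfies
\[
h^0(\bar E_m,\Omega^{d-2})\ge h^0(W_m,K_{W_m})=h^0(\bP^{d-2},\sO(2m-d+1)).
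\]
This birational invariant tends to infinity with $m$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:gap}}]
By Bertrand's postulate, there exists a prime number $r$ with $\sqrt d\le r\le2\sqrt d$. Take $n=d-r+1$ and $t=0$. Since $d\ge9$, one has $n>d-2\sqrt d\ge\sqrt d\ge r/2$. By Proposition~\ref{prp:mld},
\[
\mld_{x_m}X_m=\frac{r-1}2+\frac nr\le2\sqrt d.
\]
A divisor $E$ with centre $x_m$ and $\hat a_E(X_m)<m$ is untwisted by Lemma~\ref{lem:lower}(\ref{itm:tw}). It then has $a_E(X_m)\ge n>d-2\sqrt d$ by Lemma~\ref{lem:lower}(\ref{itm:untw}).
\end{proof}

The construction cannot produce a value at most one. Indeed, the twisted divisor lies below the bound $r\beta$ for the untwisted ones only when $\beta>1/2$, and then its log discrepancy $(r-1)/2+\beta$ exceeds $r/2\ge1$.

\end{document}
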